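# A short proof of global existence for the fully parabolic Keller–Segel system with critical diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet and Laurençot proved that the parabolic-parabolic Keller–Segel system in $\mathbb R^d$, $d\ge3$, with diffusion exponent $m=2-2/d$ has a global weak solution whenever the sensitivity $\chi$ is below the critical value $\chi_c$. We give a short, self-contained proof of the full theorem. The approximate solutions come from a globally Lipschitz equation for particle trajectories, solved by Picard iteration. The estimates come from the chain rule and Liouville's formula. No optimal transport, time discretisation or nonlinear parabolic theory is used. A few more lines cover the endpoint $\chi=\chi_c$ when $d\ge4$.

## 1. Introduction

Let $d\ge3$, $m=2-2/d$, $\tau>0$, $\chi>0$ and $\alpha\ge0$. We consider
$$
\partial_tu=\operatorname{div}(\nabla u^m-\chi u\nabla v),\qquad \tau\partial_tv=\Delta v-\alpha v+u\qquad\text{in }(0,\infty)\times\mathbb R^d. \tag{1}
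$$
Let $Y_0(x)=\int_0^\infty(4\pi s)^{-d/2}e^{-|x|^2/4s}\,ds$ be the Newtonian kernel, and put
$$
C_{\rm HLS}=\sup_{0\ne h\in L^1\cap L^m}\frac{\int h\,(Y_0*h)}{\|h\|_m^m\|h\|_1^{2/d}},\qquad \chi_c=\frac{2}{(m-1)C_{\rm HLS}}.
$$
The supremum is finite by the Hardy–Littlewood–Sobolev and Hölder inequalities. The number $\chi_c$ is the threshold for the parabolic-elliptic system [1]. Write $Q_T=(0,T)\times\mathbb R^d$.

**Theorem 1** (Blanchet–Laurençot [2]). *Let $0\le u_0\in L^1(\mathbb R^d,(1+|x|^2)dx)\cap L^m(\mathbb R^d)$ with $\|u_0\|_1=1$, and let $v_0\in H^1(\mathbb R^d)$. If $\chi<\chi_c$, there is a pair $(u,v)$ on $[0,\infty)\times\mathbb R^d$ such that, for every $T>0$:*

1. *$u\in L^\infty(0,T;L^1((1+|x|^2)dx)\cap L^m)$, $u^{m/2}\in L^2(0,T;H^1)$, $u(T)\ge0$ and $\|u(T)\|_1=1$;*
2. *$v\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap W^{1,2}(0,T;L^2)$, $v(0)=v_0$, and $\tau\partial_tv-\Delta v+\alpha v=u$ a.e. in $Q_T$;*
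3. *for every $\xi\in C_c^\infty(\mathbb R^d)$,*
$$
\int\xi\,(u(T)-u_0)\,dx+\int_0^T\!\!\int(\nabla u^m-\chi u\nabla v)\cdot\nabla\xi\,dx\,dt=0 .
$$

### Previous work

The proof in [2] uses a minimising movement scheme in the product of the Wasserstein space and $L^2$. It bounds the energy below using Bessel potentials and constructs minimisers. It then proves their regularity by extending the flow interchange method of [12], derives the Euler–Lagrange equations using optimal maps, and lets the time step tend to zero. I know of no simpler proof of Theorem 1 in the literature. Mimura [13] treats bounded domains, also variationally.

The other established approach to (1) is non-degenerate parabolic regularisation. Ishida and Yokota [8] used it for small data. Wang, Li and Chen [14] used it for $2d/(d+2)<m<2-2/d$ and $\nabla v_0\in L^\infty$. This approach requires smoothing the data and invoking the classical solvability theory of quasilinear parabolic equations on $\mathbb R^d$.

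Above $\chi_c$, Laurençot and Mizoguchi [10] proved finite-time blow-up of radial solutions with negative energy when $d=3,4$ and $\alpha>0$. The case $\chi=\chi_c$ is left open in [2, Remark 2]. For its planar analogue, see Hosono [7].

### What is new

The main contribution is a proof of Theorem 1 that needs neither the variational machinery nor the quasilinear theory. We move particles with a mollified velocity and leave the initial data as they are. There is one approximation parameter.

* **Construction.** The pressure $U^{m-1}$ is not a Lipschitz function of the density $U$. However, by Minkowski's inequality it is a globally Lipschitz function of the particle positions, see (5). One contraction argument therefore gives global approximate solutions. Positivity and conservation of mass hold by definition.
* **Coercivity.** One application of the Cauchy–Schwarz inequality gives the threshold $\chi_c$ for all $\alpha\ge0$.
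* **Regularity.** The bound on $\nabla u^{m/2}$, which is the main difficulty in [2], follows from Liouville's formula for the Jacobian of the flow.

The proof occupies Sections 2–4. Section 5, which is not needed for Theorem 1, gives the following extension. To my knowledge it is new.

**Theorem 2.** *If $d\ge4$, Theorem 1 also holds for $\chi=\chi_c$.*

No claim is made about $\chi=\chi_c$ when $d=3$.

**Credit.** For the porous medium equation, the mollified velocity goes back to Lions and Mas-Gallic [11] when $m=2$; see also [3, 5]. Carrillo, Esposito and Wu [6] treat all $m>1$, constructing the approximations by a Wasserstein scheme. From these works I take two further ideas: entropy controls the gradient of the mollified density, and a commutator estimate identifies the limit. The coupling is mollified symmetrically, as in [14]. The two a priori estimates, including the interpolation (14), are continuous-time counterparts of those in [2]. Inequality (13) is a form of the usual lower bound for the entropy by the second moment, compare [9]. The use of duality for coercivity is in the spirit of [4]. No result of these papers is used below.

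### Notation and tools

Put
$$
q=\frac1{m-1}=\frac d{d-2}>1,\qquad m'=\frac m{m-1}=mq=1+q>2 .
$$
Besides basic real analysis and ODE theory, we use the Sobolev inequality $\|z\|_{2q}\le C\|\nabla z\|_2$ and the following standard facts about the linear heat equation.

The semigroup $S(t)=e^{t(\Delta-\alpha)/\tau}$ is a contraction on $L^2$ and on $L^\infty$. For $g\in L^2(Q_T)$ and $v_0\in H^1$, the function
$$
V(t)=S(t)v_0+\frac1\tau\int_0^tS(t-s)g(s)\,ds \tag{2}
$$
lies in $C([0,T];H^1)\cap L^2(0,T;H^2)\cap W^{1,2}(0,T;L^2)$ and solves $\tau\partial_tV=\Delta V-\alpha V+g$. Moreover, $\|\nabla V\|_2^2$ is absolutely continuous in time, with derivative $-2\int\Delta V\,\partial_tV$.

## 2. The approximate flow

The first equation of (1) says that $u$ is transported with velocity $-\nabla(m'u^{m-1}-\chi v)$. We mollify this velocity.

Let $\rho_1(x)=c\exp(-1/(1-|x|^2))\mathbf 1_{\{|x|<1\}}$ be the standard mollifier, with integral one. For $0<\varepsilon\le1$ write $\rho=\rho_\varepsilon=\varepsilon^{-d}\rho_1(\cdot/\varepsilon)$. Note that $\rho$ is even and that *every positive power of $\rho$ belongs to $C_c^\infty$*.

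Let $\mu$ be the probability measure $u_0(a)\,da$. Given trajectories $X(t,a)\in\mathbb R^d$, labelled by $a\in\mathbb R^d$, define
$$
U(t,x)=\int\rho(x-X(t,a))\,d\mu(a),\qquad P=m'U^{m-1}-\chi V,\qquad b=-\nabla\rho*P, \tag{3}
$$
where $V$ is given by (2) with $g=U$. Clearly $U\ge0$, $\|U(t)\|_1=1$, and $\|D^kU(t)\|_p\le\|D^k\rho\|_p$ for $k\ge0$ and $1\le p\le\infty$. The approximate problem is
$$
\dot X(t,a)=b(t,X(t,a)),\qquad X(0,a)=a. \tag{4}
$$

**Lemma 3.** *Problem (4) has a solution for all $t\ge0$. On each $[0,T]\times\mathbb R^d$, the field $b$ and its spatial derivatives are bounded and continuous, and $U^{m-1}$ is bounded and uniformly Lipschitz in $x$.*

*Proof.* Constants in this proof may depend on $\varepsilon$ and $T$. Let $\mathcal X$ be the set of continuous maps $X:[0,T]\times\mathbb R^d\to\mathbb R^d$ with $X(t,a)-a$ bounded.

For $X\in\mathcal X$, dominated convergence gives $U\in C([0,T];L^2\cap L^\infty)$. Hence $U^{m-1}\in C([0,T];L^\infty)$ and $V\in C([0,T];L^2)$, with bounds independent of $X$. So $b$ and its spatial derivatives are continuous and bounded, independently of $X$.

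For $0<\gamma\le1$ we can write
$$
U(t,x)^\gamma=\big\|\rho^\gamma(x-X(t,\cdot))\big\|_{L^{1/\gamma}(\mu)} .
$$
Take $X,\tilde X\in\mathcal X$ and put $r(t)=\sup_{s\le t,\,a}|X(s,a)-\tilde X(s,a)|$. The triangle inequality in $L^{1/\gamma}(\mu)$ gives
$$
|U(t,x)^\gamma-\tilde U(t,y)^\gamma|\le\|\nabla(\rho^\gamma)\|_\infty\,\big(|x-y|+r(t)\big). \tag{5}
$$
In particular, $U^{m-1}$ is Lipschitz in $x$.

Use (5) with $\gamma=m-1$ for the first term of $P$. For the second, use it with $\gamma=1$ together with (2). This yields $\|P(t)-\tilde P(t)\|_\infty\le Cr(t)$. Therefore
$$
|b(t,X)-\tilde b(t,\tilde X)|\le\|Db\|_\infty\,r(t)+\|\nabla\rho\|_1\|P(t)-\tilde P(t)\|_\infty\le L\,r(t),
$$
with $L$ independent of $X$ and $\tilde X$. So the map $X\mapsto a+\int_0^tb(s,X(s,a))\,ds$ is a contraction of $\mathcal X$, with constant $1/2$, for the complete metric $\sup_{t,a}e^{-2Lt}|X-\tilde X|$. Its fixed point solves (4). By uniqueness, the fixed points for different $T$ agree. ∎

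From now on $X$ is this solution. We record three consequences.

**The Jacobian.** As the flow of $b$, the map $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\mathbb R^d$. Its Jacobian $J=\det D_aX$ satisfies Liouville's formula
$$
\log J(T,a)=\int_0^T(\operatorname{div}b)(t,X(t,a))\,dt. \tag{6}
$$

**The time derivative.** Since $\dot X$ is bounded and continuous, $U\in C^1([0,T];L^1\cap L^2)$ with $\partial_tU=-\int\nabla\rho(x-X)\cdot\dot X\,d\mu$. Since $\nabla\rho$ is odd,
$$
\int\varphi\,\partial_tU\,dx=\int(\nabla\rho*\varphi)(X)\cdot\dot X\,d\mu\qquad\text{for }\varphi\in L^2+L^\infty. \tag{7}
$$

**The chain rule.** Put $W=U^{m/2}$. Both $U$ and $W$ are powers, with exponent greater than one, of the bounded Lipschitz function $U^{m-1}$. Hence, almost everywhere,
$$
m'\nabla U^{m-1}\cdot\nabla U=\tfrac4m|\nabla W|^2,\qquad \nabla U=\tfrac2mU^{1-m/2}\nabla W,\qquad U\nabla P=2W\nabla W-\chi U\nabla V. \tag{8}
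$$
The first identity and $\|\nabla U\|_1\le\|\nabla\rho\|_1$ show that $W\in L^\infty(0,T;H^1)$ for each fixed $\varepsilon$.

## 3. Two estimates

From now on, $C$ denotes constants depending only on the parameters and the initial data. Constants $C_T$ may also depend on $T$. Neither depends on $\varepsilon$.

**Lemma 4** (energy). *If $\chi\le\chi_c$, then*
$$
\int_0^\infty\Big(\|\dot X\|_{L^2(\mu)}^2+\|\partial_tV\|_2^2\Big)\,dt\le C. \tag{9}
$$
*If $\chi<\chi_c$, then also*
$$
\|U(t)\|_m+\|\nabla V(t)\|_2\le C\qquad\text{for all }t\ge0. \tag{10}
$$

*Proof.* Put
$$
A=\frac{\|U\|_m^m}{m-1}+\frac\chi2\|\nabla V\|_2^2,\qquad E=A-\chi\int UV+\frac{\chi\alpha}2\|V\|_2^2 .
$$
The function $E$ is locally absolutely continuous. By (7) with $\varphi=P$, by (4), and by the equation for $V$,
$$
E'=\int P\,\partial_tU+\chi\int(-\Delta V+\alpha V-U)\,\partial_tV=-\|\dot X\|_{L^2(\mu)}^2-\chi\tau\|\partial_tV\|_2^2 .
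$$

With the unitary Fourier transform, the theorems of Tonelli and Plancherel give
$$
\int\frac{|\hat U(k)|^2}{|k|^2}\,dk=\int_0^\infty\!\!\int U\,e^{s\Delta}U\,dx\,ds=\int U\,(Y_0*U)\le C_{\rm HLS}\|U\|_m^m .
$$
Set $\theta=\sqrt{\chi/\chi_c}\le1$. By the Cauchy–Schwarz inequality in $k$,
$$
\chi\Big|\int UV\Big|\le\chi\,C_{\rm HLS}^{1/2}\|U\|_m^{m/2}\|\nabla V\|_2
=2\theta\Big(\frac{\|U\|_m^m}{m-1}\Big)^{1/2}\Big(\frac\chi2\|\nabla V\|_2^2\Big)^{1/2}\le\theta A .
$$
Thus $E\ge(1-\theta)A\ge0$. Also $E(0)\le C$, because $V(0)=v_0$ and $\|U(0)\|_m=\|\rho*u_0\|_m\le\|u_0\|_m$. Integrating $E'$ gives both claims. ∎

By (9) and the Cauchy–Schwarz inequality in time,
$$
\|X(t)-X(s)\|_{L^2(\mu)}+\|V(t)-V(s)\|_2\le C|t-s|^{1/2}. \tag{11}
$$
Take $s=0$, and note that $\int|x|^2U\,dx\le\int(|X|+1)^2d\mu$. Since $u_0$ has a finite second moment,
$$
\int|X(t)|^2d\mu+\int|x|^2U(t)\,dx+\|V(t)\|_2\le C_T\qquad\text{for }t\le T. \tag{12}
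$$

The next estimate says that diffusion expands volumes, while (12) limits the possible expansion.

**Lemma 5** (volume). *If $\chi<\chi_c$, then*
$$
\int_0^T\big(\|\nabla W\|_2^2+\|U\|_2^2+\|V\|_{H^2}^2\big)\,dt\le C_T .
$$

*Proof.* By (3) and Fubini's theorem, $\int(\operatorname{div}b)(X)\,d\mu=-\int P\,\Delta U\,dx$. We may integrate by parts, since $U^{m-1}\in W^{1,\infty}$, $U\in W^{2,1}\cap H^2$, and $V\in H^2$ for a.e. $t$. Then (6) and (8) give
$$
\int\log J(T)\,d\mu=\int_0^T\Big(\frac4m\|\nabla W\|_2^2+\chi\int U\Delta V\Big)\,dt .
$$

We bound the left side from above. For $s,z>0$, the inequality $\log y\le y$ gives
$$
s\log z=s\log(z/s)+qs\log s^{m-1}\le z+qs^m .
$$
The resulting bound also holds for $s=0$. Take $s=u_0(a)$ and $z=J(T,a)e^{-\pi|X(T,a)|^2}$. The change of variables $x=X(T,a)$ shows that $\int z\,da=1$. Hence, by (12),
$$
\int\log J(T)\,d\mu\le1+q\|u_0\|_m^m+\pi\int|X(T)|^2d\mu\le C_T. \tag{13}
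$$

Since $\Delta V=\tau\partial_tV+\alpha V-U$, the bounds (9) and (12) give $\|\Delta V\|_{L^2(Q_T)}\le C_T+\|U\|_{L^2(Q_T)}$. Consequently
$$
\|\nabla W\|_{L^2(Q_T)}^2\le C_T\big(1+\|U\|_{L^2(Q_T)}^2\big).
$$
On the other hand, the Sobolev and Hölder inequalities and (10) give
$$
\|U\|_{m'}=\|W\|_{2q}^{2/m}\le C\|\nabla W\|_2^{2/m},\qquad \|U\|_2^2\le\|U\|_m\|U\|_{m'}\le C_T\|\nabla W\|_2^{2/m}. \tag{14}
$$
So the finite number $I=\|\nabla W\|_{L^2(Q_T)}^2$ satisfies $I\le C_T(1+I^{1/m})$. As $m>1$, we get $I\le C_T$. The bounds on $U$ and $\Delta V$ in $L^2(Q_T)$ follow. Finally, $\|V\|_{H^2}\le C(\|V\|_2+\|\Delta V\|_2)$. ∎

## 4. Proof of Theorem 1

We now let $\varepsilon\to0$, writing the subscript $\varepsilon$ where needed. Subsequences are chosen diagonally, so that they work for all $T$.

**Step 1: weak limits.** For $\xi\in C_c^\infty$ we have $\int\xi\,U(t)\,dx=\int(\rho*\xi)(X(t))\,d\mu$. So (11) gives
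$$
\Big|\int\xi\,(U(t)-U(s))\,dx\Big|\le C\|\nabla\xi\|_\infty|t-s|^{1/2}.
$$
Apply the Arzelà–Ascoli theorem for a countable set of such $\xi$ that is dense in $L^{m'}$, and use (10). Along a sequence $\varepsilon\to0$ we obtain
$$
U_\varepsilon(t)\rightharpoonup u(t)\quad\text{in }L^m,\ \text{for every }t\ge0,
$$
where $u:[0,\infty)\to L^m$ is weakly continuous and $u(0)=u_0$.

The limit is non-negative and inherits the $L^m$ and moment bounds (10) and (12). For $t\le T$, (12) gives $1-C_TR^{-2}\le\int_{B_R}U_\varepsilon(t)\le1$. Hence $\|u(t)\|_1=1$.

By (9), (10), (12) and Lemma 5, we may also assume that $V_\varepsilon\rightharpoonup v$ weakly in $L^2(0,T;H^2)\cap W^{1,2}(0,T;L^2)$ and weakly-$*$ in $L^\infty(0,T;H^1)$. The linear equation for $V_\varepsilon$ and the condition $V_\varepsilon(0)=v_0$ pass to the limit. This proves assertion 2.

**Step 2: strong convergence.** For $0<\delta\le1$ put $z=U_\varepsilon-\rho_\delta*U_\varepsilon$. By (8) and Hölder's inequality,
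$$
\|z\|_m\le\delta\|\nabla U\|_m\le\tfrac2m\,\delta\,\|U\|_m^{1-m/2}\|\nabla W\|_2 .
$$
Also $\|z\|_p\le2\|U\|_p$ for every $p\ge1$. Using (10), (14) and $2/m'<1$, we get
$$
\|z\|_m\le C_T\min\{1,\delta\|\nabla W\|_2\}\le C_T(\delta\|\nabla W\|_2)^{2/m'},\qquad\|z\|_{m'}\le C\|\nabla W\|_2^{2/m}.
$$
Multiply these bounds and apply Lemma 5. Uniformly in $\varepsilon$,
$$
\|U_\varepsilon-\rho_\delta*U_\varepsilon\|_{L^2(Q_T)}^2\le C_T\,\delta^{2/m'}\int_0^T\|\nabla W\|_2^2\,dt\le C_T\,\delta^{2/m'} .
$$

For fixed $\delta$, the functions $\rho_\delta*U_\varepsilon$ are bounded by $\|\rho_\delta\|_\infty$ and converge pointwise, by Step 1. They therefore converge in $L^2((0,T)\times B_R)$ for every $R$. So $(U_\varepsilon)$ is a Cauchy sequence in that space, and its limit must be $u$.

Since $|W_\varepsilon-u^{m/2}|^2\le|U_\varepsilon-u|^m$ and $m<2$, we conclude that
$$
U_\varepsilon\to u\quad\text{and}\quad W_\varepsilon\to u^{m/2}\qquad\text{in }L^2((0,T)\times B_R)\text{ for every }R. \tag{15}
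$$
By Lemma 5, it follows that $u^{m/2}\in L^2(0,T;H^1)$ and $\nabla W_\varepsilon\rightharpoonup\nabla u^{m/2}$ in $L^2(Q_T)$. Together with Step 1, this proves assertion 1.

**Step 3: the first equation.** Let $\xi\in C_c^\infty$. Insert $\dot X=-\int\rho(x-X)\nabla P(x)\,dx$ into (7):
$$
\frac d{dt}\int\xi\,U\,dx=-\iint(\rho*\nabla\xi)(X)\cdot\nabla P(x)\,\rho(x-X)\,dx\,d\mu .
$$
Where $\rho(x-X)\neq0$ we have $|x-X|\le\varepsilon$, and hence $|(\rho*\nabla\xi)(X)-\nabla\xi(x)|\le2\varepsilon\|D^2\xi\|_\infty$. Since $\int\rho(x-X)\,d\mu=U$, it follows that
$$
\Big|\int\xi\,(U(T)-U(0))\,dx+\int_0^T\!\!\int U\nabla P\cdot\nabla\xi\,dx\,dt\Big|\le2\varepsilon\|D^2\xi\|_\infty\|U\nabla P\|_{L^1(Q_T)}. \tag{16}
$$

By (8), $U\nabla P=2W\nabla W-\chi U\nabla V$. All four factors are bounded in $L^2(Q_T)$, so the right side of (16) tends to zero.

On $(0,T)\times\operatorname{supp}\xi$, the factors $W_\varepsilon$ and $U_\varepsilon$ converge strongly in $L^2$ by (15), while $\nabla W_\varepsilon$ and $\nabla V_\varepsilon$ converge weakly. The first term in (16) converges for every $T$, by Step 1. Therefore
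$$
\int\xi\,(u(T)-u_0)\,dx+\int_0^T\!\!\int\big(2u^{m/2}\nabla u^{m/2}-\chi u\nabla v\big)\cdot\nabla\xi\,dx\,dt=0 .
$$
Finally, $2u^{m/2}\nabla u^{m/2}=\nabla u^m$, because $u^{m/2}\in L^2(0,T;H^1)$. This is assertion 3, and Theorem 1 is proved. ∎

## 5. The endpoint: proof of Theorem 2

Let $\chi=\chi_c$ and $d\ge4$, so that $q\le2$. The strict inequality $\chi<\chi_c$ was used only to obtain (10). Moreover, Lemma 5 and Section 4 need (10) only on $[0,T]$, with a constant $C_T$. It suffices to prove this local bound.

For $z\in H^1$, the Cauchy–Schwarz and Sobolev inequalities give
$$
\|z\|_{m'}^{m'}=\int|z|^{1+q}\le\|z\|_2\|z\|_{2q}^q\le C\|z\|_2\big(1+\|\nabla z\|_2^2\big). \tag{17}
$$
Put $N(t)=1+\|V(t)\|_{m'}^{m'}$. It is finite by (17), and $N(0)$ does not depend on $\varepsilon$.

The proof of Lemma 4 still gives $E(t)\le C$, so $A\le C+\chi\|U\|_m\|V\|_{m'}$. By Young's inequality,
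$$
\|U(t)\|_m^m+\|\nabla V(t)\|_2^2\le CN(t). \tag{18}
$$
The bounds (9) and (11) also remain valid. Apply (17) to $z=V(t)-V(s)$ and use (11) and (18). This gives
$$
N(t)\le KN(s)+K|t-s|^{1/2}\big(N(t)+N(s)\big),
$$
with $K$ independent of $\varepsilon$, $s$ and $t$. Hence $N(t)\le(2K+1)N(s)$ whenever $|t-s|\le(2K)^{-2}$. Iterating, we find $N(t)\le Ce^{Ct}$. By (18), this is the required local form of (10). ∎
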